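\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\cs}{\,\#\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\HF}{\mathit{HF}^-}
\newcommand{\HFI}{\mathit{HFI}^-}

\begin{document}

\title{Non-standard duals for spheres of every square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\neq0$ we give a closed simply-connected $4$-manifold with a sphere $G$ of square $n$ that is dual, for every integer $m$, to infinitely many spheres of square $m$ which are topologically isotopic and smoothly concordant but not smoothly isotopic. The 4D Light Bulb Theorem therefore fails for every pair of squares that it does not cover. When $mn\leq0$, no diffeomorphism carries one of our spheres to another. Allowing boundary, we find such inequivalent spheres for all $m$ when $n$ is odd. In contrast, spheres with a common dual are always equivalent when $m=n=\pm2$.
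\end{abstract}

\maketitle
\parskip 2pt
\setcounter{section}{-1}

\section{Introduction and Motivation}\label{intro}

Manifolds are smooth and oriented, and spheres are smoothly embedded $2$-spheres unless we say otherwise. A sphere $G$ in a $4$-manifold $X$ is a \bit{common dual} of a collection of spheres if it meets each of them in exactly one point, transversally. Two spheres are \bit{equivalent} if some automorphism (self-diffeomorphism) of $X$ takes one to the other.

When $X$ is simply-connected, Gabai's Light Bulb Theorem \cite{gabai} says that homotopic spheres with a common dual of square zero are smoothly isotopic, whatever their own square. Schwartz \cite{schwartz} showed that the square of the dual matters. For each $n\neq0$ she built a $4$-manifold with boundary containing two concordant, inequivalent spheres with a common dual of square $n$. Her spheres have square $+1$ when $n<0$, and $-1$ when $n>0$.

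We ask what happens in closed manifolds, and for spheres of other squares. By an \bit{$(m,n)$-family} we mean a collection of spheres of square $m$, with a common dual of square $n$, that are pairwise topologically isotopic and smoothly concordant.

\begin{mainthm*}\
\begin{enumerate}[\rm(a)]
\item For each $n\neq0$ there are a closed simply-connected $4$-manifold $X_n$ and a sphere $G\subset X_n$ of square $n$ with the following property. For every $m\in\Z$, there is an infinite $(m,n)$-family in $X_n$ with common dual $G$, no two members of which are smoothly isotopic. If $mn\leq0$, no two members are equivalent.
\item For each odd $n$ and every $m\in\Z$, some compact simply-connected $4$-manifold contains an $(m,n)$-family of two inequivalent spheres. For $m=0$, a single pair of spheres in a single manifold works for all odd $n$ at once.
\item If $m=n=\pm2$, then two spheres of square $m$ with a common dual of square $n$, in any $4$-manifold, are equivalent.
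\end{enumerate}
\end{mainthm*}

The manifold in (a) is $X_n=4\CP\cs(21+|n|)\CPb$ for $n<0$, and $X_n=-X_{-n}$ for $n>0$. Part (a) settles the question of isotopy: the Light Bulb Theorem holds for the pair of squares $(m,n)$ if and only if $n=0$. Part (c) shows that equivalence behaves differently, and that the condition $mn\leq0$ in (a) cannot simply be dropped. We do not decide whether inequivalent examples exist when $n$ is even, $mn>0$ and $(m,n)\neq\pm(2,2)$.

Each range of squares needs its own invariant. For $mn\leq0$ we use the Seiberg-Witten invariants of elliptic surfaces. For $mn>0$ we obstruct isotopy with Ruberman's invariant of diffeomorphisms, and equivalence with involutive Heegaard Floer homology, starting from a pair of slice disks found by Kang.

\section{Warm-up}\label{warmup}

In this section we build $X_n$ and $G$ and treat the case $mn\leq0$. Reversing orientation replaces $(m,n)$ by $(-m,-n)$, so we may assume that $n<0$.

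Write $H=S^2\times S^2$. To \bit{blow up} a point on a sphere $\Sigma\subset M$ is to form the pairwise sum of $(M,\Sigma)$ with $\CPb$ and a projective line in it. The resulting sphere, the proper transform of $\Sigma$, has square $\Sigma^2-1$. Let $R=\CP\cs2\CPb$, and let $\lambda\subset R$ be a line in $\CP$ blown up at two of its points. Blowing down $\lambda$ gives $H$, that is,
\begin{equation}\label{eq:R}
(R,\lambda)\cong H\cs(\CPb,\text{line}).
\end{equation}

Two general facts will supply our concordances and topological isotopies. Homologous spheres in a simply-connected $4$-manifold are smoothly concordant \cite[Theorem 6.1]{sunukjian}. An orientation preserving homeomorphism of a closed simply-connected $4$-manifold that acts trivially on $H_2$ is topologically isotopic to the identity \cite{perron,quinn,gghkp}. The latter also holds rel boundary when the boundary is a homology sphere \cite{op}.

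Let $M_0$ be an elliptic $K3$ surface, and let $M_j$ be its logarithmic transform of multiplicity $2j+1$. We use the following properties; see \cite[Chapters 3 and 8]{gs}.
\begin{enumerate}[(i)]
\item $M_j$ is simply-connected, and there is an isometry $\alpha_j\colon H_2(M_j)\to H_2(M_0)$.
\item The Seiberg-Witten basic classes of $M_j$ are the $2j+1$ classes $2iw_j$ with $|i|\leq j$, where $w_j$ is a primitive class of square zero. Each has invariant $\pm1$.
\item $M_j\cs\CP\cong4\CP\cs19\CPb$, by Moishezon \cite{moishezon} and Mandelbaum \cite{mandelbaum}.
\end{enumerate}
Put $N=M_0\cs R$. By \eqref{eq:R}, this is the sum of $H$ with an indefinite manifold, so Wall \cite{wall} realizes every isometry of $H_2(N)$ by an automorphism. Together with (iii), this gives orientation preserving diffeomorphisms
\[
\varphi_j\colon M_j\cs R\longrightarrow N\qquad\text{inducing }\alpha_j\oplus\id\text{ on }H_2 .
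\]
We take $\alpha_0$ and $\varphi_0$ to be the identity. Fix a $4$-ball $B$ in the $\CPb$ summand of \eqref{eq:R} and a trivial oriented disk $\Delta\subset B$. After an isotopy, each $\varphi_j$ is the identity on $B$.

Now let $n=-k$. In $k\CPb$ take disjoint lines $E_1,\dots,E_k$, one in each summand, and tube them together to get a sphere $G$ of square $n$. Let $\ell$ be a second line in the first summand, meeting $G$ once and oriented so that $[\ell]=-[E_1]$. Define
\[
X_n=N\cs k\CPb,
\]
where the sum is formed along $B$ and a small ball that is centered on $\ell$ and misses $G$. Any sphere $\Sigma\subset N$ can be isotoped to meet $B$ in $\Delta$. Then $\widehat\Sigma=\Sigma\cs\ell$ is a sphere of square $\Sigma^2-1$ dual to $G$. The same construction applies in $M_j\cs R$. A diffeomorphism that is the identity on $B$ extends by the identity over $k\CPb$. The extension fixes $G$, and we denote it by the same letter.

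\begin{proposition}\label{prop:warm}
For $n<0\leq m$, the manifold $X_n$ contains an infinite $(m,n)$-family of pairwise inequivalent spheres with common dual $G$.
\end{proposition}

\begin{proof}
The ruled surface $\CP\cs\CPb$ has holomorphic sections of every positive odd square. Blowing up a point on or off such a section, we identify $R$ with a complex surface containing a smooth rational curve $\Sigma$ of square $m+1$. Regard $\widehat\Sigma$ as a sphere in $M_j\cs R\cs k\CPb$, and set $S_j=\varphi_j(\widehat\Sigma)\subset X_n$. Each $S_j$ has square $m$ and is dual to $G$.

By Freedman \cite{freedman}, there is a homeomorphism $h_j\colon M_0\to M_j$ inducing $\alpha_j^{-1}$. Then $\varphi_j\circ(h_j\cs\id)$ is a homeomorphism of $X_n$ that acts trivially on homology and takes $S_0$ to $S_j$. So the $S_j$ form an $(m,n)$-family.

Blow up $m$ points on $S_j$, and surger the resulting sphere of square zero, replacing its neighborhood by $S^1\times B^3$. Before the surgery, the pair is the sum of $M_j$ with a rational surface containing a smooth rational curve of square zero. Such a curve is a fiber of a ruled surface that has been blown up away from that fiber \cite[V.4.3]{bhpv}. Surgery on a fiber of an $S^2$-bundle over $S^2$ gives $S^4$, so the outcome is
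\[
M_j\cs(m+k+1)\CPb .
\]
By (ii) and the blow-up formula \cite{fs}, this manifold has $2^{m+k+1}(2j+1)$ basic classes. Every automorphism of $X_n$ preserves orientation, since the signature is non-zero. Hence the equivalence class of $S_j$ determines $j$.
\end{proof}

\section{Main theorem}\label{main}

Before going on, we recall what was known. For duals of square zero, Gabai \cite{gabai} and Schneiderman-Teichner \cite{st} show that the Freedman-Quinn invariant is the only obstruction to an isotopy between homotopic spheres, and Schwartz \cite[Lemma 2.3]{schwartz:equivalent} shows that the spheres are always equivalent. Klug-Miller \cite[Example 7.2]{km} gave non-concordant spheres with a common dual of square $+1$ and trivial Freedman-Quinn invariant. Concordant examples for all $n\neq0$ are those of \cite{schwartz} described in Section \ref{intro}.

\begin{remark}
Several ideas in our proof are borrowed. Knotting spheres of non-negative square by dissolving exotic manifolds, as in Section \ref{warmup}, is the method of Auckly-Kim-Melvin-Ruberman \cite{akmr} and their sequel with Schwartz \cite{akmrs}. The diffeomorphism $f$ below is of the kind introduced by Ruberman \cite{ruberman1} and Baraglia-Konno \cite{bk}. Baraglia \cite{baraglia1} used an adjunction inequality to distinguish the images of a surface under the powers of such a map. For spheres of negative square we use Lemma \ref{lem:sphere} instead, which is a one-parameter form of a relation of Fintushel-Stern \cite{fs}. Finally, Hayden-Kang-Mukherjee \cite{hkm} capped off Kang's disks to obtain spheres of square zero that stay exotic after a stabilization. Their spheres are the starting point for Section \ref{odd}.
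\end{remark}

Let $X$ be closed and simply-connected with $b^+\geq3$, and let $\s$ be a spin$^c$ structure whose Seiberg-Witten moduli space has formal dimension $d(\s)=-1$. Given an orientation preserving automorphism $g$ that fixes $\s$, choose a generic metric and perturbation, and join this pair to its pullback under $g$ by a generic path. Counting solutions along the path defines $\SW(g,\s)\in\Z/2$. If $g$ acts trivially on homology, the signed count lifts this to an integer. These invariants have the following properties \cite{ruberman2,bk}; see also \cite{baraglia2}.
\begin{enumerate}[(S1)]
\item Both versions are isotopy invariants, are additive under composition, and are natural under diffeomorphisms up to sign.
\item For a fixed $g$ acting trivially on homology, $\SW(g,\s)=0$ for all but finitely many $\s$.
\item Let $\rho$ be an automorphism of $H$ that is the identity on a ball and acts by $-1$ on $H_2$. If $X=M\cs H$ and $\s$ is the sum of $\s_M$ with the spin structure of $H$, then $\SW(\id\cs\rho,\s)\equiv\SW(M,\s_M)\pmod2$.
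\end{enumerate}
We identify $H^2$ with $H_2$ for closed manifolds, and write $\s+S$ for the spin$^c$ structure with Chern class $c_1(\s)+2[S]$.

For $p\geq1$, let $P_p\subset p\CPb$ be the pairwise sum of $p$ lines, one from each summand. This sphere is characteristic, has square $-p$, and has a dual. So its exterior $V_p$ is simply-connected and spin, with $b^+=0$, and is bounded by a lens space.

\begin{lemma}\label{lem:sphere}
With $X$ and $\s$ as above, let $S\subset X$ be a sphere of square $-p<0$ with $c_1(\s)\cdot S=p$. Then $d(\s+S)=-1$. If an automorphism $g$ acts trivially on homology and $g(S)=S$, then
\[
\SW(g,\s)=\pm\,\SW(g,\s+S).
\]
\end{lemma}

\begin{proof}
The Chern classes of $\s$ and $\s+S$ have the same square, so the formal dimensions agree. The map $g$ preserves the orientation of $S$. Orientation preserving diffeomorphisms of $S^2$ are isotopic to the identity, and maps $S^2\to SO(2)$ are null-homotopic. So after an isotopy, $g$ is the identity near a closed tubular neighborhood $\nu$ of $S$. Let $X^\circ$ be the exterior of $\nu$. The two spin$^c$ structures agree on $X^\circ$. They are conjugate on $\nu$, where their Chern classes evaluate to $p$ and $-p$.

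Give $\nu$ a metric of positive scalar curvature that is a product near the lens space $\partial\nu$, for example a connection metric with small fibers. Attach cylindrical ends to $\nu$ and to $X^\circ$. By the Weitzenb\"ock formula, the only solution on $\partial\nu$ is the reducible one, and it is non-degenerate. Likewise, for either spin$^c$ structure, every finite energy solution of the unperturbed equations on $\nu$ is reducible. There is exactly one up to gauge, since $b_1(\nu)=b^+(\nu)=0$.

This solution is unobstructed. Its connection has anti-self-dual curvature, so its Dirac operator has no kernel, again by the Weitzenb\"ock formula. It is therefore enough to show that the index is non-negative. Identify $\nu$ with a neighborhood of $P_p$. The two spin$^c$ structures extend over $p\CPb$ with Chern classes $\mp[P_p]$, and the index on $p\CPb$ is $(c_1^2-\sigma)/8=0$. The index on $V_p$ is at most zero, by Fr\o yshov's inequality for negative definite manifolds whose end has positive scalar curvature \cite{froyshov1}. By additivity the index on $\nu$ is at least zero. So it is zero, and there is no cokernel.

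It follows that the moduli space on $X^\circ$ also has formal dimension $-1$. Choose a generic path of metrics and compactly supported perturbations on $X^\circ$, fixed on the end, from a generic pair to its pullback under $g$. The path meets no reducibles, because $b^+(X^\circ)\geq3$. There are no non-constant trajectories on $\mathbb R\times\partial\nu$, so the parametrized moduli space $\mathcal M$ is a finite set of regular points. It is the same set for $\s$ and for $\s+S$.

Now join $X^\circ$ to $\nu$ by a long neck. As $g$ is the identity on $\nu$ and on the neck, the resulting path on $X$ computes the invariants of $g$. We are gluing regular irreducible solutions to a single unobstructed reducible one, whose stabilizer absorbs the $U(1)$ of gluing parameters. The gluing theorem for this situation (\cite[\S4.5]{nicolaescu}, \cite{froyshov2}; see \cite[\S6]{bk} for its use with parameters) identifies the parametrized moduli space on $X$ with $\mathcal M$, respecting orientations up to one overall sign. Thus both invariants equal $\pm\#\mathcal M$.
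\end{proof}

\smallskip
\noindent\emph{Proof of Main Theorem} (a). By Proposition \ref{prop:warm}, only the case $m<0$, $n=-k<0$ remains. Use \eqref{eq:R} to write $R=\CPb\cs H$. Let $e$ generate $H_2(\CPb)$, and let $u,v\in H_2(H)$ be the classes of the two factors. For $j=0,1$, let $\rho_j=\id\cs\rho$ be the automorphism of
\[
M_j\cs R\cs k\CPb=\big(M_j\cs(k+1)\CPb\big)\cs H
\]
described in (S3), and put
\[
f=\varphi_1\rho_1\varphi_1^{-1}\rho_0\colon X_n\to X_n .
\]
Both $\varphi_1\rho_1\varphi_1^{-1}$ and $\rho_0$ act by $-1$ on $\langle u,v\rangle$ and by $+1$ on its orthogonal complement. So $f$ acts trivially on homology. It also fixes $G$ pointwise.

Let $w=\alpha_1(w_1)\in H_2(M_0)$, and let $\s$ be the spin$^c$ structure on $X_n$ with
\[
c_1(\s)=2w+e+E_1+\dots+E_k .
\]
Here $c_1(\s)^2=-1-k$ and $2\chi+3\sigma=3-k$, so $d(\s)=-1$. By (S1), (S3), the blow-up formula and (ii),
\[
\SW(f,\s)\equiv\SW(M_1,2w_1)+\SW(M_0,2w)\equiv1\pmod 2 .
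\]
In particular, the integer $\SW(f,\s)$ is non-zero.

Set $a=m+1$ and $b=(a^2+a)/2$. For each $t\in\Z$, the class $tw+ae+u+bv$ is represented by an embedded sphere $\Sigma_t\subset N$. To see this, represent $tw+ae$ by an immersed sphere in $M_0\cs\CPb$ and tube it to the sphere $u$. The result is dual to the square zero sphere $v$, so the Norman trick removes its double points by tubing into parallel copies of $v$. Summing with further parallel copies adjusts the coefficient of $v$ to $b$.

The sphere $\widehat\Sigma_t\subset X_n$ is dual to $G$, and
\[
\widehat\Sigma_t^{\,2}=-a^2+2b-1=m,\qquad c_1(\s)\cdot\widehat\Sigma_t=-a+1=-m .
\]
The spin$^c$ structures $\s+\widehat\Sigma_t$ are pairwise distinct. By (S2), we can choose $t$ so that $S=\widehat\Sigma_t$ satisfies $\SW(f,\s+S)=0$.

The spheres $f^j(S)$ are all dual to $G$, and they form an $(m,n)$-family because $f$ acts trivially on homology. Suppose that two of them are smoothly isotopic. Then $f^j$ is isotopic, for some $j\neq0$, to an automorphism $g$ with $g(S)=S$. By (S1) and Lemma \ref{lem:sphere},
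\[
0\neq j\,\SW(f,\s)=\SW(g,\s)=\pm\SW(g,\s+S)=\pm j\,\SW(f,\s+S)=0 ,
\]
a contradiction. \qed

\section{Equivalence when the squares have the same sign}\label{odd}

For $m,n<0$, the spheres just constructed are equivalent by design. To obtain inequivalent ones we will make them characteristic, so that their exteriors are spin.

We use Heegaard Floer homology over $\F=\Z/2$. For a rational homology sphere $Y$ with a spin structure, Hendricks-Manolescu \cite{hm} define an involution $\iota$ of $\HF(Y)$ and a complex over $\F[U,Q]/(Q^2)$ with homology $\HFI(Y)$. Setting $Q=0$ recovers the usual complex. Multiplication by $Q$ induces a map $Q\colon\HF(Y)\to\HFI(Y)$ whose kernel is the image of $1+\iota$.

By Hendricks-Hom-Stoffregen-Zemke \cite{hhsz}, a spin cobordism with a framed path between its basepoints induces an $\F[U,Q]/(Q^2)$-linear map of these complexes, well defined up to homotopy. These maps are natural under diffeomorphisms and compatible with composition. Modulo $Q$ they are the usual cobordism maps $F$ of \cite{os}, which commute with $\iota$. The twice punctured $H$ induces multiplication by $Q$, for either framing.

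We need two further results. The first is what Kang proves in order to show that his cork survives a stabilization; see \cite[Lemma 4.2 and \S\S4--5]{kang}, and also \cite{gk}.

\begin{theorem}[Kang]\label{thm:kang}
There is a knot $J\subset S^3$ with slice disks $D_1,D_2\subset B^4$ that have the following property. Let $W_i$ be the contractible manifold obtained by $+1$ surgery on $D_i$, with boundary $Y=S^3_{+1}(J)$, and let $x_i=F_{W_i}(1)\in\HF(Y)$. Then $x_1+x_2$ is not in the image of $1+\iota$.
\end{theorem}

The second is established in the proof of \cite[Theorem A]{ar}.

\begin{theorem}[Akbulut-Ruberman]\label{thm:ar}
For every closed connected $3$-manifold $Y'$ there is a cobordism $C'$ from $Y'$ to a connected $3$-manifold $Y''$ such that $\pi_1(Y')\to\pi_1(C')$ is an isomorphism and the following hold.
\begin{enumerate}[\rm(1)]
\item Some cobordism $\overline{C}{}'$ from $Y''$ to $Y'$ satisfies $C'\cup\overline{C}{}'\cong Y'\times I$ rel boundary.
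\item Every diffeomorphism of $Y''$ extends to a diffeomorphism of $C'$ that is the identity on $Y'$.
\end{enumerate}
\end{theorem}

For $r\geq1$, let $C$ be obtained from $Y\times I$ by attaching a $2$-handle along an unknot with framing $-2r$. It is a spin cobordism from $Y$ to the sum $Y'$ of $Y$ with a lens space, and it contains a sphere $A$ of square $-2r$. For $r=0$, let $C=Y\times I$ and $Y'=Y$.

\begin{lemma}\label{lem:floer}
For $p\geq1$ and $r\geq0$, let $K_i=(W_i\cup C)\cs H\cs V_p$. There is no diffeomorphism $K_1\to K_2$ that is the identity on $Y'$.
\end{lemma}

\begin{proof}
Each $K_i$ is simply-connected, and so has a unique spin structure. Let $L$ be the lens space $-\partial V_p$. We view $K_i$ as the composite of spin cobordisms
\[
L\xrightarrow{\ V_p\ }S^3\xrightarrow{\ H\ }S^3\xrightarrow{\ W_i\ }Y\xrightarrow{\ C\ }Y',
\]
with balls removed as needed, and take all Floer groups in the induced spin structures.

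First, $F_{V_p}$ is an isomorphism. The spin$^c$ structure on $p\CPb$ with Chern class $[P_p]$ restricts to the spin structure on $V_p$. By the blow-up formula \cite{os}, it induces the identity of $\HF(S^3)$. This map factors through $F_{V_p}\colon\HF(L)\to\HF(S^3)$. So $F_{V_p}$ is a surjection $\F[U]\to\F[U]$, and hence an isomorphism.

Next, $F_C$ is an isomorphism. For $r\geq1$, embed $C$ in $(Y\times I)\cs2r\CPb$ so that $A=P_{2r}$. Take the spin$^c$ structure whose Chern class is a signed sum of the $2r$ lines, with $r$ signs of each kind. It vanishes on $A$, so it restricts to the spin structure on $C$, and it induces the identity of $\HF(Y)$. Thus $F_C$ is a split injection. By the K\"unneth formula, its source and target are isomorphic finitely generated $\F[U]$-modules. So it is onto.

Since $\iota$ is the identity on $\HF(L)=\F[U]$, the generator lifts to a class $\xi\in\HFI(L)$. Under $V_p$, any such $\xi$ goes to a class that is $1$ modulo $Q$. Under $H$ this goes to $Q\cdot1$, and under $W_i\cup C$ it then goes to
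\[
Q\,F_C(x_i)\in\HFI(Y').
\]
The answer depends neither on $\xi$ nor on the framed path. Indeed, any path from $L$ to $Y'$ in the simply-connected manifold $K_i$ is isotopic to one that crosses each intermediate $3$-manifold once, and the computation holds for all framings.

A diffeomorphism as in the statement would therefore give $QF_C(x_1)=QF_C(x_2)$. Then $F_C(x_1+x_2)$ would lie in the image of $1+\iota$. As $F_C$ is an isomorphism commuting with $\iota$, this contradicts Theorem \ref{thm:kang}.
\end{proof}

\smallskip
\noindent\emph{Proof of Main Theorem} (b). Part (a) provides examples when $mn\leq0$. For $mn>0$, we may assume that $m=-p$ and $n=-1-2r$, with $p\geq1$ and $r\geq0$.

Let $Z$ be $B^4$ with a $+1$-framed $2$-handle attached along $J$. The union of $D_i$ with the core of the handle is a sphere $\Lambda_i$ of square $+1$, and blowing it down gives $W_i$. That is, $(Z,\Lambda_i)\cong W_i\cs(\CP,\text{line})$ rel boundary. Blow up $p+1$ points on the core to get a manifold $Z'$ containing the proper transforms $S_1$ and $S_2$, of square $m$. By \eqref{eq:R},
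\begin{equation}\label{eq:split}
(Z',S_i)\cong W_i\cs H\cs(p\CPb,P_p)\qquad\text{rel boundary},
\end{equation}
and the two identifications agree on $H_2$. With $C'$ as in Theorem \ref{thm:ar}, define the compact simply-connected manifold
\[
X=Z'\cup_YC\cup_{Y'}C'.
\]
Any one of the exceptional spheres in $Z'$ is a common dual of $S_1$ and $S_2$, of square $-1$. If $r\geq1$, tube it to $A$ along an arc that misses $S_1\cup S_2$. This gives a common dual of square $n$.

The contractible manifolds $W_1$ and $W_2$ are homeomorphic rel boundary \cite{freedman}. By \eqref{eq:split}, some homeomorphism of $Z'$ rel boundary acts trivially on $H_2$ and takes $S_1$ to $S_2$. Since $Y$ is a homology sphere, the two spheres form an $(m,n)$-family.

Suppose that an automorphism of $X$ takes $S_1$ to $S_2$. Composing with an automorphism supported in $C'$, we may assume by Theorem \ref{thm:ar}(2) that it is the identity on $\partial X$. Extend it by the identity over $\overline{C}{}'$. By Theorem \ref{thm:ar}(1), we obtain an automorphism of $Z'\cup C$ rel boundary that takes $S_1$ to $S_2$. By \eqref{eq:split}, the exteriors of these spheres are $K_1$ and $K_2$. This contradicts Lemma \ref{lem:floer}.

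It remains to find one pair of square zero for all odd $n$. Take $p=1$ and $r=0$ above. Form the pairwise sum of $(X,S_i)$ with $(\CP,\text{line})$ at a further point of the core, and call the result $(X\cs\CP,T_i)$. The spheres $T_1$ and $T_2$ have square zero, and are topologically isotopic and smoothly concordant as before.

The last blow-up and the new summand together form the pair
\[
(\CPb,\text{line})\cs(\CP,\text{line}),
\]
which is the twisted $S^2$-bundle over $S^2$ with one of its fibers. Both $T_i$ agree with this fiber inside the punctured bundle. The bundle has sections of every odd square, positive and negative, and these can be chosen to miss the puncture. Each is a common dual of $T_1$ and $T_2$.

By \eqref{eq:split}, surgery on $T_i$ gives $(W_i\cup C\cup C')\cs H$. An equivalence of $T_1$ with $T_2$ would make these two manifolds diffeomorphic. Applying Theorem \ref{thm:ar} as above, the manifolds $(W_i\cup C)\cs H$ would be diffeomorphic rel boundary. Since $V_1=B^4$, this again contradicts Lemma \ref{lem:floer}. \qed

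\smallskip
\noindent\emph{Proof of Main Theorem} (c). We may assume that $m=n=-2$. Let $S$ and $T$ be the spheres and $G$ their common dual. A neighborhood of $S\cup G$ is the plumbing of two copies of the disk cotangent bundle of $S^2$. It supports the Dehn twists $\tau_S$ and $\tau_G$, and $\tau_G(S)$ is isotopic to $\tau_S^{-1}(G)$ by \cite[Appendix A]{seidel}. Hence $\tau_S\tau_G$ is isotopic to an automorphism taking $S$ to $G$. In the same way, some automorphism takes $T$ to $G$. The first followed by the inverse of the second takes $S$ to $T$. \qed

\begin{remark}
A Dehn twist acts on $H_2$ as the reflection in its sphere. So if $S$ and $T$ are homologous, the equivalence in (c) acts trivially on homology. By (a), it cannot always be chosen isotopic to the identity.

The proof of (b) does not reach the remaining cases, where $n$ is even and $mn>0$, because a characteristic sphere has no dual of even square. We also do not know whether the manifolds in (b) can be taken closed and simply-connected when $mn>0$.
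\end{remark}

\end{document}
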